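\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Bir}{\operatorname{Bir}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\FF}{\mathbb F}
\newcommand{\Af}{\mathbb A}
\newcommand{\ii}{\mathbf i}
\newcommand{\one}{\mathbf 1}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\begin{document}

\title[Very transitive actions on real surfaces]{Very transitive actions on real surfaces:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Blanc and Mangolte determined the real projective surfaces whose real locus has a very transitive group of automorphisms. We give a short proof of their result. Minimal conic bundles are handled by a symmetric $3\times3$ matrix and the inverse function theorem, and their blow-ups by an induction which needs no analysis of infinitely near points. The proof includes the rational case and does not use the classification of elementary links.
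\end{abstract}

\maketitle

\section{Introduction}

A birational self-map of a real surface can have base-points and still be a diffeomorphism of the real locus. On some surfaces such maps are numerous enough to move any finite set of real points at will. Blanc and Mangolte \cite{BM} found exactly which surfaces these are. The purpose of this article is to give a simpler proof of their classification.

Our surfaces are nonsingular, geometrically irreducible, defined over $\RR$ and, as in \cite{BM}, have real points. An \emph{isomorphism} $X(\RR)\to Y(\RR)$ is a real birational map $X\dashrightarrow Y$ which, together with its inverse, is regular at all real points. This defines the group $\Aut(X(\RR))$. We write $\#X(\RR)$ for the number of connected components of $X(\RR)$ in the Euclidean topology.

\setcounter{thm}{-1}
\begin{dfn}
Let a group $G$ act by homeomorphisms on a topological surface $M$. Two tuples $(p_1,\dots,p_n)$ and $(q_1,\dots,q_n)$ of distinct points are \emph{compatible} if some homeomorphism of $M$ takes the first to the second. The action is \emph{very transitive} if compatible tuples of any length lie in the same $G$-orbit. It is \emph{very transitive on each connected component} if this holds for the tuples such that $p_i$ and $q_i$ lie on the same component for every $i$.
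\end{dfn}

The following two statements are Theorems 1 and 2 of \cite{BM}. In the second, the three cases listed there for $\#X(\RR)=3$ are gathered into one condition.

\begin{thm}\label{thm:main}
Let $X$ be a real projective surface. Then $\Aut(X(\RR))$ is very transitive on each connected component exactly when $X$ is geometrically rational and $\#X(\RR)\le3$.
\end{thm}

\begin{thm}\label{thm:perm}
Let $X$ be a real projective surface, and let $M_1,\dots,M_r$ be the components of $X(\RR)$. Call a permutation $\nu$ of $\{1,\dots,r\}$ \emph{topological} if $M_{\nu(i)}$ is homeomorphic to $M_i$ for all $i$. Then $\Aut(X(\RR))$ is very transitive exactly when $X$ is geometrically rational and either
\begin{enumerate}
\item $r\le2$, or
\item $r=3$, and there is a morphism $\pi\colon X\to\PP^1$ with rational general fibre such that every topological permutation is induced on the intervals $\pi(M_i)$ by a real automorphism of $\PP^1$.
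\end{enumerate}
In all other cases, some compatible pairs of points lie in different orbits.
\end{thm}

The case of the torus is due to Biswas and Huisman \cite{BH}, and that of all rational surfaces to Huisman and Mangolte \cite{HM}; see also the survey \cite{Ma}. To our knowledge, the only earlier proof of the general case is that of \cite{BM}. It takes the rational case as known. It then studies exceptional conic bundles and the $(-1)$-curves of del Pezzo surfaces, separates infinitely near points, and computes an action on tangent directions. For the converse it uses the classification of elementary links \cite{Is96}. None of these steps is needed for Theorem~\ref{thm:main} below. We use the classification of minimal real surfaces and textbook facts.

\subsection*{Strategy of the proof}
We show that all orbits on tuples of distinct points are open, so that small motions suffice. A minimal conic bundle with singular fibres and at most three real components has the same real locus as a surface
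\[
u^T(x^2\one+xB+C)u=0,\qquad (x,u)\in\Af^1\times\PP^2,
\]
where $B$ and $C$ are symmetric matrices with no common eigenvector. Exchanging the two roots in $x$ is an automorphism of the real locus. Together with motions along the conics $x=\mathrm{const}$, it makes every orbit open. For a blow-up, the induction hypothesis lets us put the last centre in general position. The surface can then be blown down in three ways, along three circles with no common point, and the induction hypothesis for the three blow-downs finishes the proof.

Several ideas are borrowed. The use of two fibrations, the statement of Proposition~\ref{prop:normal} for minimal conic bundles, and the diagonal matrix perturbed in Lemma~\ref{lem:model} come from \cite{BM}. Our fibrewise motions are a variant, built with the Cayley transform, of the twisting maps of \cite{HM}. Trading one exceptional curve for another appears in \cite{BH,HM,BM}. Obtaining open orbits from velocity vectors is standard for flexible affine varieties \cite{AFKKZ,KM}. For the converse we apply directly the Noether--Fano method of Manin and Iskovskikh \cite{Man,Is96}. What we add is the treatment of the matrix model and the induction of Proposition~\ref{prop:induction}.

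\subsection*{Outline of the article}
Sections~\ref{sec:not} and~\ref{sec:min} contain the conventions and the classical results that we use. The matrix model is built in Section~\ref{sec:conic}. Section~\ref{sec:trans} proves the sufficiency in Theorem~\ref{thm:main}, and Section~\ref{sec:rigid} the necessity. Both theorems are concluded in Section~\ref{sec:proofs}.

\section{Notation}\label{sec:not}

Varieties and maps are real unless otherwise stated. Surfaces are projective, except for the explicit models of Section~\ref{sec:conic}. We write $\rho(X)$ for the Picard number over $\RR$. A \emph{rational curve} is an irreducible complex curve of geometric genus $0$.

An isomorphism of real loci is a local isomorphism of varieties at each real point, so it lifts to the blow-ups of corresponding real points. Blowing up two conjugate imaginary points is an isomorphism on real loci. Blowing up a real point is a connected sum with $\PP^2(\RR)$. It preserves $\#X(\RR)$ and adds one to $\delta(X(\RR))$, where
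\[
\delta(M)=\dim H_1(M,\mathbb Z/2).
\]

A \emph{tuple} always consists of distinct points. We call $X(\RR)$ \emph{very homogeneous} if, for every $n$, all orbits of $\Aut(X(\RR))$ in the manifold of $n$-tuples are open. It is enough that every orbit has an interior point. Since a finite set does not disconnect a connected surface, the tuples whose points lie on prescribed components form a connected open set. Any two of them are compatible. Hence $X(\RR)$ is very homogeneous if and only if $\Aut(X(\RR))$ is very transitive on each connected component. In that case the automorphism relating two such tuples can be chosen to preserve every component: add to both tuples a common point on each component.

\section{Minimal surfaces}\label{sec:min}

This section reduces the problem to blow-ups of five types of surfaces. A \emph{minimal conic bundle} is a morphism $\pi\colon X\to\Gamma$ onto a nonsingular curve, whose fibres are plane conics, with $\rho(X)=2$. Its singular fibres lie over real points, and each is a pair of conjugate lines. The following classification goes back to Comessatti; see \cite[Theorems 1.8, 1.9, 2.2 and Lemma 3.3]{Ko}.

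\begin{thm}\label{thm:mmp}
Every real projective surface with real points is obtained, by successive blow-ups of real points and of pairs of conjugate points, from one of the following:
\begin{enumerate}
\item[(A)] $\PP^2$, the quadric with affine equation $x^2+y^2+z^2=1$, or a Hirzebruch surface $\FF_n$;
\item[(B)] a minimal conic bundle over $\PP^1$ with $2r\ge2$ singular fibres; here $K^2=8-2r$, and the real locus consists of $r$ spheres lying over $r$ disjoint closed intervals;
\item[(C)] a del Pezzo surface with $\rho=1$ and of degree $2$ or $1$; here the real locus has $4$ or $5$ components;
\item[(D)] a minimal conic bundle over a curve of positive genus;
\item[(E)] a surface with nef canonical class.
\end{enumerate}
The geometrically rational types are \textup{(A), (B)} and \textup{(C)}.
\end{thm}

\begin{cor}\label{cor:red}
Without changing $X(\RR)$ up to isomorphism, we may assume that $X$ is obtained by successive blow-ups of real points from a surface $X_0$ which is $\PP^1\times\PP^1$ or is of one of the types \textup{(B)--(E)}.
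\end{cor}

\begin{proof}
The quadric becomes of type (B) when we blow up the two imaginary base-points of the pencil $x=\mathrm{const}$. Stereographic projection identifies $\PP^2(\RR)$ with the real locus of the quadric blown up at a real point, and $\FF_1$ is $\PP^2$ blown up at a real point. For $n\ge2$, blow up two conjugate points of $\FF_n$ lying on imaginary fibres and off the negative section, then contract the transforms of these fibres. This gives $\FF_n(\RR)\cong\FF_{n-2}(\RR)$. Finally, transport the blow-ups of real points through these isomorphisms and omit the other blow-ups.
\end{proof}

We also need two classical involutions \cite[Chapter 8]{Do}. Both are canonical, hence real. On a del Pezzo surface of degree $2$, the anticanonical map is a double cover of $\PP^2$, and its deck transformation is the \emph{Geiser involution} $\gamma$. A del Pezzo surface of degree $1$ carries the \emph{Bertini involution} $\beta$. They act on divisor classes by
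\[
\gamma^*D=(D\cdot K)K-D,\qquad \beta^*D=2(D\cdot K)K-D.
\]
To recognise del Pezzo surfaces we use Kleiman's criterion: if $\rho=2$, a combination with positive coefficients of two independent nef classes is ample.

\section{Conic bundles and symmetric matrices}\label{sec:conic}

We first show that the real locus of a surface of type (B) depends only on its intervals. For at most three intervals, we then choose a model with a useful involution.

\begin{dfn}
A symmetric $3\times3$ matrix $q$ over $\RR[x]$ is \emph{admissible} if all complex roots of $\det q$ are simple, $q(x)$ has at least two positive eigenvalues for every $x\in\RR$, and the set $I(q)=\{x\in\RR\mid\det q(x)\le0\}$ is compact and non-empty. We then put
\[
V_q=\{(x,u)\in\Af^1\times\PP^2\mid u^Tq(x)u=0\}.
\]
\end{dfn}

The first condition says that $V_q$ is nonsingular; its singular fibres are then pairs of distinct lines. The set $I(q)$ is a union of disjoint intervals $[a_i,b_i]$, whose ends are the real roots of $\det q$. The fibre of $x\colon V_q(\RR)\to\RR$ is a circle over the interior of $I(q)$, a point over each end, and empty elsewhere. The points over the ends are those where $q(x)u=0$. They are the critical points of $x$, and we simply call them \emph{critical}.

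Let $\pi\colon X\to\PP^1$ be of type (B), and choose the coordinate $x$ so that $\infty\notin\pi(X(\RR))$. As vector bundles on $\Af^1$ are trivial, the relative anticanonical embedding identifies $\pi^{-1}(\Af^1)$ with some $V_q$. At a real root of $\det q$ the fibre is a pair of conjugate lines, so $q(x)$ is semidefinite of rank $2$. Thus the middle eigenvalue of $q(x)$ never vanishes on $\RR$. After a change of sign, $q$ is admissible, $X(\RR)=V_q(\RR)$ and $\pi(X(\RR))=I(q)$.

\begin{prop}\label{prop:normal}
Let $q$ be admissible, with $I(q)=\bigsqcup_{i=1}^r[a_i,b_i]$. There is an isomorphism preserving $x$ from $V_q(\RR)$ to the surface of $\RR^3$ given by
\[
y^2+z^2+\prod_{i=1}^r(x-a_i)(x-b_i)=0.
\]
\end{prop}

\begin{proof}
We first find a complex algebraic section of $V_q\to\Af^1$ which avoids $V_q(\RR)$. For $x\in I=I(q)$, the eigenvectors of $q(x)$ with positive eigenvalue span a plane which varies continuously. Choose a continuous basis $e_1(x),e_2(x)$ of this plane, orthonormal for $q(x)$. Then $\sigma=[e_1+\ii e_2]$ is a continuous section over $I$ with no real value. In particular, it meets only one line of each real singular fibre.

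Over $\CC$, contract in each singular fibre a line which $\sigma$ does not meet. By Tsen's theorem, the resulting $\PP^1$-bundle is $\Af^1\times\PP^1$. There $\sigma$ becomes a continuous map $I\to\PP^1(\CC)$ whose graph avoids the compact image of $V_q(\RR)$. Lift this map to $\CC^2\setminus\{0\}$ and approximate it uniformly by polynomials. The strict transform of the graph of a close approximation is the required section.

Write this section as $[v+\ii w]$, with $v,w\in\RR[x]^3$ and the entries of $v+\ii w$ coprime. For every real $x$ the vectors $v(x)$ and $w(x)$ are independent. Since the section lies on $V_q$,
\[
v^Tqw=0,\qquad v^Tqv=w^Tqw=:\lambda.
\]
The plane spanned by $v(x)$ and $w(x)$ has a non-zero vector in common with a plane on which $q(x)$ is positive definite, so $\lambda>0$ on $\RR$. The vector $k=qv\times qw$ is $q$-orthogonal to $v$ and $w$, and
\[
\det(v,w,k)=(v\times w)\cdot(qv\times qw)=\lambda^2.
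\]
So $(v,w,k)$ is a basis for every real $x$. Comparing determinants, the matrix of $q$ in this basis is $\diag(\lambda,\lambda,\lambda^2\det q)$. The third coordinate does not vanish on $V_q(\RR)$, which is therefore isomorphic to the surface $y^2+z^2+\lambda\det q=0$ of $\RR^3$.

The polynomial $\lambda\det q/\prod(x-a_i)(x-b_i)$ is positive on $\RR$, so it equals $h\bar h$ for some $h\in\CC[x]$ without real roots. It remains to divide $y+\ii z$ by $h(x)$.
\end{proof}

\begin{lem}\label{lem:model}
Let $I=\bigsqcup_{i=1}^r[a_i,b_i]$, with $a_i<b_i$ and $1\le r\le3$. There are real symmetric matrices $B$ and $C$ with no common eigenvector such that $q=x^2\one+xB+C$ is admissible and $I(q)=I$.
\end{lem}

\begin{proof}
Put $m_i=(x-a_i)(x-b_i)$ for $i\le r$ and $m_i=(x-c_i)^2+1$ for $r<i\le3$. Choose the $c_i\in\RR$ so that the coefficients of $x$ in $m_1,m_2,m_3$ are distinct. Then $q_0=\diag(m_1,m_2,m_3)$ is admissible and $I(q_0)=I$.

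Let $J$ be the matrix with all entries $1$, and consider
\[
q=\diag(m_1+\ell_1,\,m_2+\ell_2,\,m_3+\ell_3)+\varepsilon J,\qquad \deg\ell_i\le1.
\]
Its determinant is monic of degree $6$. At $\ell=0$, $\varepsilon=0$, the derivative of $\det q$ with respect to $\ell$ is $\ell\mapsto m_1m_2m_3\sum\ell_i/m_i$. By partial fractions, this is a bijection onto the polynomials of degree at most $5$. The implicit function theorem thus gives, for small $\varepsilon\ne0$, a small $\ell$ with $\det q=\det q_0$. The middle eigenvalue of $q/(1+x^2)$ is still positive, by compactness of $\PP^1(\RR)$. So $q$ is admissible and $I(q)=I$.

The matrix $B$ is diagonal with distinct entries, so its eigenvectors lie on the coordinate axes. They are not eigenvectors of $C$, whose off-diagonal entries equal $\varepsilon$.
\end{proof}

For such a matrix $q$, exchanging the two roots of the quadratic polynomial $u^Tq(x)u$ gives an involution $\iota\in\Aut(V_q(\RR))$:
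\[
\iota(x,u)=(x',u),\qquad x'=-x-\frac{u^TBu}{u^Tu}.
\]

\begin{lem}\label{lem:inv}
Let $q$ be as in Lemma~\ref{lem:model}. Then $\iota$ sends no critical point to a critical point, and the function $x'=x\circ\iota$ is constant on no circle $x=c$.
\end{lem}

\begin{proof}
Suppose that $q(x)u=q(x')u=0$. If $x\ne x'$, subtracting gives $Bu=-(x+x')u$. Then $u$ is an eigenvector of $B$, and of $C$ because $q(x)u=0$. If $x=x'$, then $x$ is a double root of $u^Tq(x)u$, so all partial derivatives of the equation of $V_q$ vanish at $(x,u)$. Both cases are impossible.

If $x'$ is constant on the circle $x=c$, then $u^T(B-\kappa\one)u$ vanishes on this circle for some $\kappa\in\RR$. The circle is Zariski dense in a nonsingular conic, so $B-\kappa\one=\mu q(c)$ for some $\mu\in\RR$. Either $B$ is scalar or $C$ is a polynomial in $B$. In both cases $B$ and $C$ have a common eigenvector.
\end{proof}

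\section{Very transitive actions}\label{sec:trans}

We now prove very homogeneity, first for the matrix model and the torus, then for their blow-ups. By a \emph{twist} of $V_q(\RR)$ we mean a smooth family of automorphisms $\tau_t$, defined for small real $t$, with $\tau_0=\mathrm{id}$ and $x\circ\tau_t=x$. Its \emph{velocity} is the vector field $\frac{d}{dt}\tau_t|_{t=0}$.

\begin{lem}\label{lem:twist}
Let $q$ be admissible and let $p\in V_q(\RR)$ be non-critical. Let $\Sigma\subset V_q(\RR)\setminus\{p\}$ be a finite set with at most one point on the fibre of $p$. Then some twist has velocity non-zero at $p$ and zero on $\Sigma$.
\end{lem}

\begin{proof}
For $\omega\in\RR[x]^3$, define a matrix $N$ over $\RR[x]$ by $Nu=\omega\times qu$. Then $qN$ is skew-symmetric, so
\[
(\one+tN)^Tq(\one+tN)=(\one-tN)^Tq(\one-tN).
\]
For small $t$, the matrices $\one\pm tN(x)$ are invertible on the compact set $I(q)$. Therefore
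\[
\tau_t(x,u)=\bigl(x,\ (\one+tN(x))(\one-tN(x))^{-1}u\bigr)
\]
is an automorphism of $V_q(\RR)$, with inverse $\tau_{-t}$. Its velocity at $(x,u)$ is $2Nu$ modulo $u$. On $V_q$ we have
\[
u\times Nu=(u\cdot qu)\,\omega-(\omega\cdot u)\,qu=-(\omega\cdot u)\,qu.
\]
So the velocity vanishes exactly at the critical points and where $\omega(x)\cdot u=0$.

Write $p=(x_0,u_0)$. Choose $\omega(x_0)$ not orthogonal to $u_0$, but orthogonal to $u_1$ if $\Sigma$ contains a point $(x_0,u_1)$. By interpolation, make $\omega$ vanish at the other values of $x$ on $\Sigma$.
\end{proof}

\begin{prop}\label{prop:minimal}
If $X$ is of type \textup{(B)} with $r\le3$, then $X(\RR)$ is very homogeneous.
\end{prop}

\begin{proof}
By Proposition~\ref{prop:normal}, we may replace $X(\RR)$ by $V_q(\RR)$ with $q$ as in Lemma~\ref{lem:model}. The \emph{conjugate twists} $\iota\tau_t\iota$ satisfy Lemma~\ref{lem:twist} with $x'$ in place of $x$. We claim that every orbit contains a tuple $(p_1,\dots,p_n)$ such that
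\begin{enumerate}
\item $dx\ne0$ at each $p_i$;
\item $dx\wedge dx'\ne0$ at each $p_i$;
\item $x(p_i)\ne x(p_j)$ and $x'(p_i)\ne x'(p_j)$ for $i\ne j$.
\end{enumerate}
These are finitely many open conditions. It is thus enough to obtain them one at a time, in this order, by arbitrarily small motions.

(1) If $p_i$ is critical, then $\iota(p_i)$ is not, by Lemma~\ref{lem:inv}. So a conjugate twist moves $p_i$ off the finite set of critical points.

(2) On the circle $x=x(p_i)$, the analytic function $x'$ is not constant, by Lemma~\ref{lem:inv}. Its derivative along the circle has finitely many zeros, and a twist moves $p_i$ off them.

(3) Take a twist with velocity non-zero at $p_i$ and zero at $p_j$. By (2), the function $x'(\tau_tp_i)-x'(\tau_tp_j)$ has non-zero derivative at $t=0$, so it is non-zero for small $t\ne0$. A conjugate twist does the same for $x$.

Consider now a tuple satisfying (1)--(3). For each $i$, Lemma~\ref{lem:twist} gives a twist and a conjugate twist whose velocities are non-zero at $p_i$ and zero at the other $p_j$. By (2), these two velocities span the tangent plane at $p_i$. Compose the $2n$ families, with independent parameters, and apply the result to the tuple. This map from a neighbourhood of $0\in\RR^{2n}$ to the manifold of $n$-tuples has invertible differential at $0$. So the orbit has an interior point.
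\end{proof}

\begin{lem}[Biswas--Huisman]\label{lem:torus}
The torus $\PP^1(\RR)\times\PP^1(\RR)$ is very homogeneous.
\end{lem}

\begin{proof}
Automorphisms of the two factors bring any tuple into $\RR^2$. If $f$ is a rational function with no pole on $\PP^1(\RR)$, the shears $(x+f(y),y)$ and $(x,y+f(x))$ are automorphisms of the torus. Such an $f$ can take prescribed values on a finite subset of $\RR$: use a polynomial divided by a large power of $1+x^2$. A first shear, agreeing on the tuple with $(x+cy,y)$ for a general $c$, makes the abscissas distinct. A second makes the ordinates equal to $1,\dots,n$, and a third makes the abscissas zero. So there is a single orbit of $n$-tuples.
\end{proof}

\begin{prop}\label{prop:induction}
If $Y$ is geometrically rational and $\#Y(\RR)\le3$, then $Y(\RR)$ is very homogeneous.
\end{prop}

\begin{proof}
We use induction on $\delta(Y(\RR))$, over all such surfaces at once. By Corollary~\ref{cor:red}, Proposition~\ref{prop:minimal} and Lemma~\ref{lem:torus}, we may assume that $Y$ is the blow-up of a real point $a$ of a surface $X$, and that there is a morphism $\pi\colon X\to\PP^1$ with rational general fibre. By induction, $X(\RR)$ is very homogeneous.

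Hence some $g\in\Aut(X(\RR))$ sends two real points of one nonsingular fibre of $\pi$ into different fibres, and so $d\pi\wedge d(\pi g)$ is not identically zero. The orbit of $a$ is open, and moving $a$ in its orbit does not change $Y(\RR)$ up to isomorphism. We may therefore assume that $d\pi\wedge d(\pi g)\ne0$ at $a$, and that $a$ and $g(a)$ lie on nonsingular fibres of $\pi$.

Consider three circles in $Y(\RR)$: the exceptional circle $E_0$, and the strict transforms $E_1$ and $E_2$ of the fibres of $\pi$ and $\pi g$ through $a$. These fibres are transverse at $a$, so
\[
E_0\cap E_1\cap E_2=\emptyset.
\]
For each $k$, we can identify $Y(\RR)$ with the real locus of the blow-up of a surface $Z_k$ at a real point $z_k$, in such a way that $E_k$ is the exceptional circle. This is clear for $k=0$. For $k=1$, the strict transform of the fibre is a real $(-1)$-curve, which we contract. For $k=2$, do the same on the blow-up of $X$ at $g(a)$, whose real locus is identified with $Y(\RR)$ by $g$.

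Since $\delta(Z_k(\RR))=\delta(Y(\RR))-1$, each $Z_k(\RR)$ is very homogeneous. Apply this to tuples containing $z_k$, and lift the automorphisms which fix $z_k$. We obtain:
\begin{equation}\tag{$*$}
\text{a tuple of $Y(\RR)$ which avoids one of the $E_k$ has an open orbit.}
\end{equation}
Let $U$ be the dense open set $Y(\RR)\setminus(E_0\cup E_1\cup E_2)$. In a given orbit, choose a tuple with as many points in $U$ as possible. Suppose that one of its points $p$ is not in $U$, and choose $k$ with $p\notin E_k$. By $(*)$, some automorphism sends into $U$ all the points of the tuple which are not on $E_k$. These include $p$ and the points already in $U$, a contradiction. So the tuple lies in $U$, and its orbit is open by $(*)$.
\end{proof}

\section{Obstructions to transitivity}\label{sec:rigid}

On each of the remaining surfaces, either a fibration is preserved or the stabiliser of a point is countable. We begin with two Noether--Fano computations. In both, the $m_i$ are the multiplicities of a linear system at all its complex base-points, proper or infinitely near. Multiplicities do not increase under blow-up, so the largest one is attained at a proper point. The first lemma includes the case $r=3$ for use in Theorem~\ref{thm:perm}.

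\begin{lem}\label{lem:pencil}
Let $\pi\colon X\to\PP^1$ be of type \textup{(B)} with $r\ge3$, and let $\varphi\colon X\dashrightarrow\PP^1$ be a rational map with rational general fibre. There is $\alpha\in\Aut(\PP^1)$ such that $\overline{\varphi(M)}=\alpha\pi(M)$ for every component $M$ of $X(\RR)$. If $r\ge4$, we can take $\alpha$ with $\varphi=\alpha\pi$.
\end{lem}

\begin{proof}
Let $f$ and $D$ be the classes of the general fibres of $\pi$ and $\varphi$. Both are nef. Write $D=-nK+cf$. Then $D$ has degree $2n$ on $f$ and degree $n$ on each line of a singular fibre. We use lexicographic induction on the pair of non-negative integers $(n,D^2)$. If $n=0$, then $\varphi=\alpha\pi$. Assume that $n>0$.

Suppose that the pencil has multiplicity $m>n$ at a proper point $p$. The degrees above show that the fibre through $p$ is nonsingular, and does not contain $\bar p$ unless $\bar p=p$. Blow up $\{p,\bar p\}$ and contract the transforms of the fibres through these points. The result is a minimal conic bundle with the same sets $\pi(M)$ and $\overline{\varphi(M)}$, and the same $n$. For each point blown up, $D^2$ drops by $m^2-(2n-m)^2>0$. So the induction hypothesis applies.

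Otherwise all $m_i\le n$. We have $D^2=\sum m_i^2$ and, by adjunction, $K\cdot D=-2-\sum m_i$. Hence
\[
2nc=D\cdot(D+nK)=\sum m_i(m_i-n)-2n<0.
\]
Thus $-nK=D+|c|f$ is ample. As $K^2=8-2r$, this forces $r=3$, and $X$ is a del Pezzo surface of degree $2$. Its Geiser involution $\gamma$ preserves each sphere $M$, since otherwise the double cover would embed $M$ in $\PP^2(\RR)$. Moreover $\gamma^*D=-(n+2c)K-cf$ with $n+2c<n$. We conclude by applying the induction hypothesis to $\varphi\gamma$.
\end{proof}

\begin{lem}\label{lem:dp}
If $X$ is obtained from a surface $X_0$ of type \textup{(C)} by successive blow-ups of real points, then $\Aut(X(\RR))$ is countable.
\end{lem}

\begin{proof}
Call a real birational map \emph{tame} if every irreducible complex curve that it contracts is invariant under conjugation. A tame map sends non-invariant curves to non-invariant curves, so compositions of tame maps are tame. Isomorphisms, blow-ups of real points and their inverses are tame.

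We claim that every $g\in\Bir(X_0)$ is tame. The class $h=-K$ generates $\Pic(X_0)$, since $d=h^2\le2$. Write $g^*h=nh$; we use induction on the integer $n\ge1$. Let $km_i$ be the multiplicities of the pull-back by $g$ of a very ample system $|kh|$. Computing its self-intersection and its canonical degree on a resolution of $g$ gives
\[
\sum m_i^2=d(n^2-1),\qquad \sum m_i=d(n-1).
\]
If $n=1$, there is no base-point and $g$ is an automorphism. If $n>1$, the largest of the $m_i$ is some $m\ge n+1$, attained at a proper point $p$. The second equality then forces $d=2$ and $p=\bar p$. On the blow-up of $p$, with exceptional class $e$, the anticanonical class $h-e$ is a positive combination of the nef classes $h$ and $nh-me$. So this blow-up is a del Pezzo surface of degree $1$. Its Bertini involution satisfies $\beta^*h=3h-4e$ and defines a tame element $\beta\in\Bir(X_0)$. Replacing $g$ by $g\beta$ replaces $n$ by
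\[
\tfrac12(nh-me)\cdot(3h-4e)=3n-2m<n.
\]
This proves the claim.

It follows that every $g\in\Bir(X)$ is tame. A curve contracted by $g$ is thus sent to a real point, at which $g^{-1}$ is not regular. If $g\in\Aut(X(\RR))$, then neither $g$ nor $g^{-1}$ contracts a curve, so $g\in\Aut(X)$. Finally, $X_\CC$ is a blow-up of $\PP^2_\CC$ whose centres include four points in general position. So $\Aut(X)$ acts faithfully on the lattice $\Pic(X_\CC)$ and is countable.
\end{proof}

\begin{prop}\label{prop:converse}
Assume that $X$ is not geometrically rational or that $\#X(\RR)>3$. Then each component $M$ of $X(\RR)$ contains two pairs of distinct points which lie in different orbits of $\Aut(X(\RR))$.
\end{prop}

\begin{proof}
Take $X\to X_0$ as in Corollary~\ref{cor:red}. Then $X_0$ is of type (B) with $r\ge4$, or of type (C), (D) or (E).

In types (B) and (D), every birational self-map preserves the fibration. In type (B) this is Lemma~\ref{lem:pencil}. In type (D) it holds because a rational curve cannot dominate the base. Now $M$ contains both a pair of points in one fibre and a pair of points in different fibres.

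In types (C) and (E), we show that the stabiliser of a point $p\in M$ is countable, so that none of its orbits contains $M\setminus\{p\}$. In type (C) this follows from Lemma~\ref{lem:dp}. In type (E), uniqueness of minimal models gives $\Bir(X)=\Aut(X_0)$. So the stabiliser embeds in the stabiliser $H$ of a point in $\Aut(X_{0,\CC})$. As for any complex projective variety, $H$ has countably many components and its identity component is a linear algebraic group (see \cite{BSU}). If this group were non-trivial, it would contain $\mathbb G_a$ or $\mathbb G_m$. Then $X_{0,\CC}$ would be covered by rational curves, which is impossible when $K$ is nef.
\end{proof}

\section{Proof of the main results}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The conditions are sufficient by Proposition~\ref{prop:induction} and necessary by Proposition~\ref{prop:converse}.
\end{proof}

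\begin{proof}[Proof of Theorem~\ref{thm:perm}]
By Theorem~\ref{thm:main} and Proposition~\ref{prop:converse}, we may assume that $X$ is geometrically rational and that $r$ is $2$ or $3$. By Theorem~\ref{thm:main} again, the action is very transitive as soon as every topological permutation is induced by an element of $\Aut(X(\RR))$. If some topological $\nu$ is not induced, then a pair in $M_1\times M_2$ and a pair in $M_{\nu(1)}\times M_{\nu(2)}$ are compatible but lie in different orbits, because $\nu(1)$ and $\nu(2)$ determine $\nu$.

Theorem~\ref{thm:mmp} gives a birational morphism $\eta\colon X\to X_0$, where $\pi_0\colon X_0\to\PP^1$ is of type (B). Put $N_i=\eta(M_i)$ and $I_i=\pi_0(N_i)$.

Let $\nu$ be topological, and suppose that some $\alpha\in\Aut(\PP^1)$ satisfies $\alpha(I_i)=I_{\nu(i)}$ for all $i$. We show that $\nu$ is induced by an automorphism of $X(\RR)$. First, $X(\RR)$ is isomorphic to the real locus of the blow-up of a finite set $\Sigma\subset X_0(\RR)$, with $M_i$ lying over $N_i$. Indeed, take the blow-ups in $\eta$ one after the other. The imaginary ones can be omitted. By Theorem~\ref{thm:main}, each new real centre can be moved off the previous exceptional curves by an automorphism preserving every component.

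Proposition~\ref{prop:normal}, applied to $\pi_0$ and to $\alpha\pi_0$, gives $g\in\Aut(X_0(\RR))$ with $\pi_0g=\alpha\pi_0$, so that $g(N_i)=N_{\nu(i)}$. The set $\Sigma$ has $\delta(M_i)$ points on the sphere $N_i$. As $\nu$ is topological, the same holds for $g(\Sigma)$. Composing $g$ with an automorphism which preserves every component, we may assume that $g(\Sigma)=\Sigma$. Then $g$ lifts to $X(\RR)$ and induces $\nu$.

If $r=2$, choose the coordinate so that $I_1=[0,1]$ and $I_2=[\lambda,\infty]$ with $\lambda>1$. The map $x\mapsto\lambda/x$ exchanges these intervals, so the action is very transitive.

If $r=3$ and $g\in\Aut(X(\RR))$ induces $\nu$, then Lemma~\ref{lem:pencil} applied to $\pi_0\eta g\eta^{-1}$ gives $\alpha$ with $\alpha(I_i)=I_{\nu(i)}$ for all $i$. So the action is very transitive if and only if condition (2) holds for $\pi=\pi_0\eta$. For any other $\pi\colon X\to\PP^1$ with rational general fibre, Lemma~\ref{lem:pencil} applied to $\pi\eta^{-1}$ shows that one automorphism of $\PP^1$ sends each $I_i$ to $\pi(M_i)$. Hence condition (2) does not depend on the choice of $\pi$.
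\end{proof}

\end{document}
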